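\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cZ}{{\cal Z}^{\cal H}}
\newcommand{\tZ}{\widetilde{\cal Z}}
\newcommand{\IH}{{\rm I}^{\cal H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\logH}{\log^{\cal H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A short proof of the coproduct formula\\ for multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

{\bf An outline}. In [G1] Goncharov attached framed Hodge-Tate structures to the multiple polylogarithms
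\[
{\rm Li}_{n_1,\dots,n_m}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}
\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}},
\]
computed their coproduct, and deduced that they span a Hopf algebra. We give a short proof of these results, starting from the definitions.

Here is the argument. The Hodge-Tate structure of the paths from $a$ to $b$ in $\C-S$ lives on the algebra of noncommutative polynomials in letters $X_c$, $c\in S$. Given the structures for $(a,c)$ and for $(c,b)$, the map $x\otimes y\mapsto xX_cy$ is a morphism from their tensor product to the structure for $(a,b)$. Every word is built from empty words by such maps. So every framing can be pulled back to a tensor product framed by $1\otimes\dots\otimes1$. The result is the right hand factor of Goncharov's formula.

\medskip
{\bf 1. The coproduct formula}. Fix a nonzero tangent vector at each point of $\C$. The standard choice is $\partial_t$. The iterated integral
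\begin{equation}\label{int}
{\rm I}(a_0;a_1,\dots,a_n;a_{n+1})=\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\dots\circ\frac{dt}{t-a_n},
\end{equation}
regularized by these vectors, has a counterpart $\IH(a_0;a_1,\dots,a_n;a_{n+1})$ in the Hopf algebra $\cH_\bullet$ of framed Hodge-Tate structures, see Definition \ref{def}. The main result of [G1] on these elements is the following one ([G1], Theorem 6.4).

\begin{theorem}\label{main}
For arbitrary complex numbers $a_0,\dots,a_{n+1}$, not necessarily distinct,
\begin{multline*}
\Delta\,\IH(a_0;a_1,\dots,a_n;a_{n+1})=\\
\sum\IH(a_0;a_{i_1},\dots,a_{i_k};a_{n+1})\otimes
\prod_{p=0}^k\IH(a_{i_p};a_{i_p+1},\dots,a_{i_{p+1}-1};a_{i_{p+1}}),
\end{multline*}
where the sum is over all $k\geq0$ and all $0=i_0<i_1<\dots<i_k<i_{k+1}=n+1$.
\end{theorem}

{\bf 2. The Hopf algebra and its periods}. We also prove the structure theorems which [G1] obtains along with this formula. Take the standard tangent vectors. For $a_i\neq0$ put
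\begin{equation}\label{mpl}
{\rm I}_{n_1,\dots,n_m}(a_1,\dots,a_m)=
{\rm I}(0;\underbrace{a_1,0,\dots,0}_{n_1},\ \dots,\ \underbrace{a_m,0,\dots,0}_{n_m};1).
\end{equation}
For $a_i=(x_i\cdots x_m)^{-1}$ this is the usual integral for $(-1)^m{\rm Li}_{n_1,\dots,n_m}(x_1,\dots,x_m)$. It has weight $\sum n_i$ and depth $m$. For $m=0$ it equals $1$.

Let $G\subset\C^*$ be a subgroup. Denote by $\cZ_\bullet(G)$ the $\Q$-span of the elements $\IH_{n_1,\dots,n_m}(a_1,\dots,a_m)$ with $a_i\in G$ and $m\geq0$. Let $\cF_d$ be spanned by those of depth $\leq d$, multiplied by arbitrary monomials in the logarithms $\logH c$, $c\in G$.

\begin{theorem}\label{hopf}
a) $\cZ_\bullet(G)$ is a graded Hopf subalgebra of $\cH_\bullet$, and $\cF_\bullet$ is a filtration of this Hopf algebra.

b) Let $S\subset\{0\}\cup G$ be finite. The torsor of paths from $0$ to $1$ in $\C-S$, with any framing, gives an element of $\cZ_\bullet(G)$.
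\end{theorem}

Now let $G=\mu_N$. Take the convergent integrals (\ref{mpl}) over $[0,1]$ with $a_i\in\mu_N$ and of weight $k\leq n$, and divide each by $(2\pi i)^k$. Denote the $\Q$-span of these numbers by $\tZ_{\leq n}$, and put $\tZ(\mu_N)=\bigcup_n\tZ_{\leq n}$.

\begin{theorem}\label{per}
a) Let $a_1,\dots,a_n\in\{0\}\cup\mu_N$. Along any path, the regularized value of $(2\pi i)^{-n}\,{\rm I}(0;a_1,\dots,a_n;1)$ lies in $\tZ_{\leq n}$.

b) Its class modulo $\tZ_{\leq n-1}$ is independent of the path. Assigning this class to $\IH(0;a_1,\dots,a_n;1)$ defines a surjective homomorphism of graded algebras
$\cZ_\bullet(\mu_N)\lra{\rm Gr}_\bullet\,\tZ(\mu_N)$.
\end{theorem}

These are Theorems 6.12, 1.6 and 1.8 of [G1]. The case $N=1$ gives its Theorems 1.3 and 1.5. (``Product'' in Theorems 1.3 and 1.6 there is to be read as ``linear combination of products''.) By Theorem \ref{per}a), the branches given by other paths do not enlarge $\tZ_{\leq n}$.

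\medskip
{\bf 3. Earlier proofs}. The proof in chapters 5 and 6 of [G1] computes a whole period matrix by degenerating paths. When some of the points coincide, it passes to a second Hodge-Tate structure, of dimension $2^n$, and compares the two.

The simplest earlier proof known to us is Goncharov's second one ([G2], Theorem 1.2). It is dual to Ihara's description of the Galois action on the fundamental group [Ih]. It is the proof in current use, see [DG], \S5, [Br], \S2.1, and the book [BF]. It starts from two facts in Deligne's theory [D]: composition of paths and local monodromy are morphisms of mixed Hodge structures. Then it makes three steps.

i) By Tannakian duality, $\cH_\bullet$ is identified with the functions on a pro-unipotent Galois group, and $\Delta$ with the dual of its multiplication.

ii) The Galois group is mapped to the group of automorphisms of the de Rham fundamental groupoid which fix the local monodromies. These automorphisms are parametrized by their values on the trivial paths.

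iii) The group law is computed in this parametrization and dualized.

Our proof omits all three steps. In their place it applies the definition of equivalence of framed structures to one explicit map. The two initial facts take a few lines in the form we need, and we prove them rather than quote them.

We claim no new geometric input. The two facts are Deligne's, and our map $\mu$ is an iterate of the $*$-product of [G2], s.~2.2, which serves there to define the automorphism group. The simplification lies in observing that $\mu$ computes the framed structures directly, so that no group is needed. The regularization is that of [D] and [G1]. Lemma \ref{chen} is a case of Chen's theorem [Ch], proved by the triangularity argument of [G1], s.~5.3. The identities of Lemma \ref{ids} are standard. The linear map of section 5 is the big period of [G3] followed by a functional on one tensor factor.

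\medskip
{\bf 4. The structure of the paper}. Section 2 constructs the objects which appear in Theorem \ref{main}, and section 3 proves it. Sections 4 and 5 deduce Theorems \ref{hopf} and \ref{per}. We stay in the Hodge setting throughout, and do not discuss the constructions of motives in chapters 3 and 4 of [G1].

\section{The Hodge-Tate structure on the torsor of paths}

{\bf 1. Framed Hodge-Tate structures}. A {\it Hodge-Tate structure} is a finite dimensional graded $\Q$-vector space $V=\oplus V_k$ together with a $\Q$-subspace $B\subset V_\C$, the Betti space. It is required that $B$ be spanned by vectors
\[
e+(\mbox{terms of higher degree}),
\]
one for each element $e$ of a homogeneous basis of $V$. The weight and Hodge filtrations are $W_{-2k}=B\cap(V_{\geq k})_\C$ and $F^{-k}=(V_{\leq k})_\C$. This is the description used in [G1], s.~5.1, with the sign of the degree reversed and the powers of $2\pi i$ absorbed in $V$.

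A {\it morphism of degree $k$} is a $\Q$-linear map $V\to V'$ which raises degrees by $k$ and whose complexification carries $B$ into $B'$. In other words, it is a morphism $V(k)\to V'$. The tensor product $V\otimes V'$ has Betti space $B\otimes B'$.

Let $x\in V_p$ and $f\in V_q^\vee$, where $p\leq q$. We extend $f$ by zero to the other degrees. The structure $V(-p)$ framed by $x$ and $f$ has a class $[V;x,f]\in\cH_{q-p}$, which is bilinear in $x$ and $f$. Addition of classes is induced by the direct sum. The equivalence relation, the product and the coproduct are defined by the rules
\begin{align}
[V';\varphi(x),f']&=[V;x,f'\circ\varphi]\quad\mbox{for a morphism }\varphi:V\to V',\label{F1}\\
[V;x,f]\cdot[V';x',f']&=[V\otimes V';x\otimes x',f\otimes f'],\label{F2}\\
\Delta[V;x,f]&=\sum_e\,[V;x,e^\vee]\otimes[V;e,f].\label{F3}
\end{align}
Here $e$ runs through a homogeneous basis of $V_p\oplus\dots\oplus V_q$, and $e^\vee$ through the dual basis. These rules make $\cH_\bullet$ a commutative graded Hopf algebra with $\cH_0=\Q$ ([BGSV]). This is needed to state Theorem \ref{main}, and its proof uses nothing else about $\cH_\bullet$.

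\medskip
{\bf 2. Regularized iterated integrals}. Fix a finite set $S\subset\C$ and an integer $r\geq0$. Let $A=A^{(r)}$ be the free associative $\Q$-algebra on letters $X_c$, $c\in S$, modulo the words of length $>r$. It is graded by the length $|w|$ of words. Put $X_a=0$ for $a\notin S$. For a path $\gamma$ in $\C-S$ set
\[
\Omega=\frac1{2\pi i}\sum_{c\in S}X_c\frac{dt}{t-c},\qquad
T(\gamma)=1+\int_\gamma\Omega+\int_\gamma\Omega\circ\Omega+\dots\in A_\C.
\]
This is the solution of $dT=T\Omega$ along $\gamma$ with initial value $1$. So it depends only on the homotopy class of $\gamma$, and
\begin{equation}\label{mult}
T(\gamma\gamma')=T(\gamma)T(\gamma').
\end{equation}

A {\it base point at} $a\in\C$ is a pair $u=(a,\lambda)$ with $\lambda\in\C^*$, that is, the tangent vector $\lambda\partial_t$ at $a$. A {\it path} $\gamma$ from $(a,\lambda)$ to $(a',\lambda')$ is a homotopy class of paths $\gamma_\varepsilon$ in $\C-S$ from $a+\varepsilon\lambda$ to $a'+\varepsilon\lambda'$, for small $\varepsilon>0$. When $\varepsilon$ varies, the ends slide along the two rays.

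Let $R$ be the ring of finite sums $\sum h_k(\varepsilon)\log^k\varepsilon$ with $h_k$ holomorphic at $0$. Integration by parts shows that $g\,d\varepsilon/\varepsilon$ has a primitive in $R$ whenever $g\in R$. By induction on the degree, the solutions of $dT=T\Omega$ along a ray $t=a+\varepsilon\lambda$ have coefficients in $R$. Hence so does $T(\gamma_\varepsilon)$, by (\ref{mult}). We define $T(\gamma)$ by applying to $T(\gamma_\varepsilon)$ the ring homomorphism
\[
R\lra\C,\qquad\sum h_k(\varepsilon)\log^k\varepsilon\longmapsto h_0(0).
\]
Then (\ref{mult}) remains true, and $T(\gamma)=\lim T(\gamma_\varepsilon)$ if this limit exists.

For example, let $\theta\in\C$, and let $\gamma_\varepsilon$ be the arc $t=a+\varepsilon\lambda e^{2\pi i\theta s}$, $0\leq s\leq1$. On this arc $\Omega=(\theta X_a+O(\varepsilon))\,ds$. Therefore
\begin{equation}\label{arc}
T(\gamma)=e^{\theta X_a}.
\end{equation}

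{\bf 3. The torsor of paths}. Denote by $B(u,u')\subset A_\C$ the $\Q$-span of the series $T(\gamma)$, where $\gamma$ runs through the paths from $u$ to $u'$.

\begin{lemma}\label{chen}
The pair $\cP(u,u')=(A,B(u,u'))$ is a Hodge-Tate structure.
\end{lemma}

{\bf Proof}. The group $\pi_1(\C-S,u)$ has generators $\sigma_c$, $c\in S$, where $\sigma_c$ goes to a small circle about $c$, runs around it and returns the same way. By (\ref{mult}) and (\ref{arc}), $Y_c=T(\sigma_c)-1$ is conjugate to $e^{X_c}-1$. It is nilpotent, so $T(\sigma_c)^{-1}\in\Q[Y_c]$. Fix a path $\gamma$ from $u$ to $u'$. Then $B(u,u')$ is spanned by the vectors
\[
Y_{c_1}\cdots Y_{c_k}T(\gamma)=X_{c_1}\cdots X_{c_k}+(\mbox{longer words}),\qquad 0\leq k\leq r,
\]
as required. \done

These vectors are linearly independent. So $T$ identifies $B(u,u')$ with the $\Q$-span of the paths modulo the $(r+1)$-st power of the augmentation ideal. Thus $\cP(u,u')$ is the torsor of paths of [G1], s.~5.3.

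\begin{definition}\label{def}
For a word $w=X_{a_1}\cdots X_{a_n}$ put
\[
\IH(u;w;u')=\IH(u;a_1,\dots,a_n;u')=[\cP(u,u');1,w^\vee]\in\cH_n.
\]
When a tangent vector at $a$ has been fixed, we denote this base point by $a$.
\end{definition}

This class does not depend on $r\geq n$ or on $S\supset\{a_1,\dots,a_n\}$. Indeed, if we enlarge $r$ or $S$, the projection which kills the new words is a morphism.

{\bf Remark}. Each word occurring in $Y_c$ contains $X_c$. So the words which are not subsequences of $w$ span a substructure of $\cP(u,u')$. The quotient is the structure $\widetilde{\rm I}$ used in chapter 6 of [G1]. By (\ref{F1}) it gives the same class.

\section{The coproduct}

\begin{lemma}\label{key}
If $u'$ is a base point at $c$, then
$B(u,u')\,X_c\,B(u',u'')\subset B(u,u'')$.
\end{lemma}

{\bf Proof}. By (\ref{mult}) it suffices to show that $X_c\in B(u',u')$. This space is a $\Q$-algebra, and it contains $e^{X_c}$ by (\ref{arc}). Since $X_c$ is nilpotent, $X_c=\log e^{X_c}$ is a polynomial in $e^{X_c}$ with rational coefficients. \done

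\begin{proposition}\label{frames}
Let $u_0,\dots,u_{k+1}$ be base points, with $u_p$ at $c_p\in S$ for $1\leq p\leq k$. For any word $w$ with $k\leq|w|\leq r$,
\[
[\cP(u_0,u_{k+1});\,X_{c_1}\cdots X_{c_k},\,w^\vee]=
\sum\ \prod_{p=0}^k\IH(u_p;w_p;u_{p+1}).
\]
The sum is over all factorizations $w=w_0X_{c_1}w_1\cdots X_{c_k}w_k$, where the words $w_p$ may be empty.
\end{proposition}

{\bf Proof}. By Lemma \ref{key} the map
\begin{gather*}
\mu:\ \cP(u_0,u_1)\otimes\dots\otimes\cP(u_k,u_{k+1})\lra\cP(u_0,u_{k+1}),\\
x_0\otimes\dots\otimes x_k\longmapsto x_0X_{c_1}x_1\cdots X_{c_k}x_k,
\end{gather*}
is a morphism of degree $k$. We have
\[
\mu(1\otimes\dots\otimes1)=X_{c_1}\cdots X_{c_k},\qquad
w^\vee\circ\mu=\sum w_0^\vee\otimes\dots\otimes w_k^\vee,
\]
with the same range of summation. Apply (\ref{F1}) and (\ref{F2}). \done

{\bf Proof of Theorem \ref{main}}. Let $w=X_{a_1}\cdots X_{a_n}$. In the basis of words, (\ref{F3}) reads
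\[
\Delta\,\IH(a_0;w;a_{n+1})=\sum_{|e|\leq n}\IH(a_0;e;a_{n+1})\otimes[\cP(a_0,a_{n+1});e,w^\vee].
\]
Evaluate the right factors by Proposition \ref{frames}, using the fixed tangent vectors. A word $e=X_{c_1}\cdots X_{c_k}$ together with a factorization $w=w_0X_{c_1}w_1\cdots X_{c_k}w_k$ is the same as a choice of positions $i_1<\dots<i_k$ in $w$. This gives the formula. \done

\section{The multiple polylogarithm Hopf algebra}

{\bf 1. Four identities}. We use the standard isomorphism
\[
\cH_1={\rm Ext}^1(\Q(0),\Q(1))=\C/\Q.
\]
It sends $[V;x,f]$ to $f(b)$, where $b\in B$ has leading term $x$. Let $\logH c\in\cH_1$ be the class of $(2\pi i)^{-1}\log c$.

The group $\C^*$ acts on base points by $c\cdot(a,\lambda)=(ca,c\lambda)$, and on words by $c\cdot X_a=X_{ca}$. Consider the formal sums
\[
\bI(u,u')=\sum_w\IH(u;w;u')\,w,\qquad c^{X_a}=\exp(\logH c\cdot X_a).
\]
Here $w$ runs through all words in the letters $X_a$, $a\in\{0\}\cup G$. Each coefficient of an identity below involves finitely many letters, so $G$ may be infinite.

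\begin{lemma}\label{ids}
a) $\bI(u,u'')=\bI(u,u')\,\bI(u',u'')$.

b) $\IH(u;w;u')\,\IH(u;w';u')=\sum\IH(u;w'';u')$, summed over the shuffles $w''$ of $w$ and $w'$.

c) $\IH(c\cdot u;c\cdot w;c\cdot u')=\IH(u;w;u')$.

d) $\bI((0,1),(0,c))=c^{X_0}$.
\end{lemma}

{\bf Proof}. In each case we name a morphism, to which (\ref{F1}) and (\ref{F2}) are applied.

a) Take the multiplication of $A$. It is a morphism by (\ref{mult}).

b) Take the algebra map $\delta:A^{(2r)}\to A^{(r)}\otimes A^{(r)}$ with $\delta X_a=X_a\otimes1+1\otimes X_a$. Its transpose is the shuffle product. It is a morphism because
\begin{equation}\label{sh}
\delta\,T(\gamma)=T(\gamma)\otimes T(\gamma).
\end{equation}
Indeed, for ordinary paths both sides solve the same initial value problem, and regularization is a ring homomorphism.

c) Take the isomorphism $w\mapsto c\cdot w$ induced by $t\mapsto ct$.

d) For $S=\{0\}$ the Betti space is $\Q[X_0]\,e^{\theta X_0}$, where $e^{2\pi i\theta}=c$. By (\ref{arc}) and Lemma \ref{key} it lies in the Betti space for any $S\ni0$. So the inclusion of $\Q[X_0]/(X_0^{r+1})$ in $A$ is a morphism, and only powers of $X_0$ occur in the series. The coefficient of $X_0$ is $\logH c$. By b), that of $X_0^k$ is $(\logH c)^k/k!$. \done

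{\bf 2. Proof of Theorem \ref{hopf}}. Choose the tangent vector $\partial_t$ at $0$ and $c\,\partial_t$ at each $c\in G$. At $0$ and $1$ these are the standard vectors. Put $\Phi=\bI(0,1)$. Let $d(w)$ be the number of letters of $w$ different from $X_0$.

{\it The product}. The coefficient of $X_0$ in $\Phi$ is zero. Let $w$ be a word not beginning with $X_0$. The shuffle of $X_0$ and $X_0^{k-1}w$ is $kX_0^kw$ plus words beginning with exactly $k-1$ letters $X_0$. So Lemma \ref{ids}b) and induction on $k$ show that every coefficient $\IH(0;w';1)$ of $\Phi$ is a linear combination of multiple polylogarithms of depth $d(w')$. Using Lemma \ref{ids}b) again, we see that $\cZ_\bullet(G)$ is an algebra and $\cF_i\cF_j\subset\cF_{i+j}$. Moreover $\cF_d\subset\cZ_\bullet(G)$, since for $c\neq1$
\[
\IH(0;c^{-1};1)-\IH(0;c;1)=\logH(1-c)-\logH(1-c^{-1})=\logH c.
\]

{\it The other end points}. Let $\Phi_c$ be obtained from $\Phi$ by the substitution $w\mapsto c\cdot w$. For $c\in G$ and $a,b\in\{0\}\cup G$, Lemma \ref{ids} gives
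\begin{equation}\label{ends}
\bI(0,0)=1,\qquad\bI(0,c)=c^{X_0}\Phi_c,\qquad\bI(a,b)=\bI(0,a)^{-1}\,\bI(0,b).
\end{equation}
The series $\sum z_ww$ with $z_w\in\cF_{d(w)}$ form a ring, in which every series with constant term $1$ is invertible. This ring contains $c^{X_0}$ and $\Phi_c$. Hence
\[
\IH(a;w;b)\in\cF_{d(w)}\qquad\mbox{for all }a,b\in\{0\}\cup G.
\]
Part b) now follows from Proposition \ref{frames} and bilinearity in the framing.

{\it The coproduct}. Apply Theorem \ref{main} to $\IH(0;w;1)$. If $j$ of the points $a_{i_1},\dots,a_{i_k}$ are nonzero, the corresponding term lies in $\cF_j\otimes\cF_{d(w)-j}$. The logarithms are primitive, so $\Delta\cF_d\subset\sum_j\cF_j\otimes\cF_{d-j}$. Finally, for $z$ of positive weight write $\Delta z=z\otimes1+1\otimes z+\sum z'\otimes z''$. The antipode $\iota$ satisfies $\iota(z)=-z-\sum\iota(z')z''$. So it preserves $\cF_d$, by induction on the weight. \done

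Theorem \ref{main} and (\ref{ends}) together express the coproduct explicitly through multiple polylogarithms and logarithms with arguments in $G$.

{\bf Remark}. In [G1] the logarithms are listed only among the generators of $\cF_0$. For $G=\mu_N$ they vanish, and the two definitions agree. In general they must be allowed as factors if the filtration is to be multiplicative. Indeed, the reduced coproduct of $\IH_2(a)$ is $\logH(1-a^{-1})\otimes\logH a^{-1}$. So if $G$ is generated by a transcendental number $c$, then $\logH c\cdot\IH_1(c)$ is not a combination of the elements $\IH_2(a)$, $a\in G$.

\section{Periods at roots of unity}

Let $S=\{0\}\cup\mu_N$. We keep the tangent vectors of s.~4.2.

\medskip
{\bf 1. Proof of Theorem \ref{per}a)}. Let $\phi$ be the series $T$ of the real segment from the base point $(0,1)$ to the base point $(1,-1)$. Its coefficients satisfy the shuffle relations, by (\ref{sh}), and those of $X_0$ and $X_1$ vanish. As in s.~4.2, we can eliminate first the initial letters $X_0$ of a word and then its final letters $X_1$. The remaining words give the convergent integrals (\ref{mpl}). So $\tZ_{\leq n}$ is spanned by the numbers $w^\vee(\phi)$ with $|w|\leq n$, and $\tZ_{\leq i}\tZ_{\leq j}\subset\tZ_{\leq i+j}$.

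It follows that the series $\sum z_ww\in A_\C$ with $z_w\in\tZ_{\leq|w|}$ form a ring $E$, in which every series with constant term $1$ is invertible. The space $\C-S$ retracts by deformation onto the union of small circles about the points of $S$ and the $N$ radial segments joining them. The series $T$ of a radial segment is obtained from $\phi$ by permuting the letters. That of an arc through a rational multiple of $2\pi$ has rational coefficients, by (\ref{arc}). Hence
\begin{equation}\label{E}
B(a,b)\subset E\qquad\mbox{for all }a,b\in S,
\end{equation}
which contains the assertion. \done

{\bf 2. Proof of Theorem \ref{per}b)}. Choose a $\Q$-linear map $\rho:\C\to\Q$ with $\rho(1)=1$. For any Hodge-Tate structure $V_\C=B\otimes_\Q\C$, so we have a retraction
\[
s={\rm id}\otimes\rho:\ V_\C\lra B.
\]
It commutes with morphisms and direct sums. Therefore $[V;x,f]\mapsto f(s(x))$ is a well defined linear map ${\rm per}:\cH_n\to\C$.

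Take $V=\cP(0,1)$, and let $B_+\subset B(0,1)$ consist of the series without constant term. For each nonempty word $X_{c_1}\cdots X_{c_k}$ choose paths $\gamma_0,\dots,\gamma_k$ joining $0,c_1,\dots,c_k,1$ in succession. The products
\[
T(\gamma_0)X_{c_1}T(\gamma_1)\cdots X_{c_k}T(\gamma_k),\qquad 1\leq k\leq r,
\]
lie in $B_+$ by Lemma \ref{key}. Their leading terms show that they form a basis of it. By (\ref{E}), $w^\vee(B_+)\subset\tZ_{\leq n-1}$ for every word $w$ of length $n$.

Let $\gamma$ be any path from $0$ to $1$. Since $1-T(\gamma)\in B_+\otimes\C$, applying $s$ gives $s(1)-T(\gamma)\in B_+$. Thus
\[
{\rm per}\ \IH(0;w;1)\equiv w^\vee(T(\gamma))\pmod{\tZ_{\leq n-1}}.
\]
So the map of the theorem is well defined, linear, and independent of $\gamma$ and $\rho$. It is multiplicative by Lemma \ref{ids}b) and (\ref{sh}). If $\gamma$ is the real segment followed by a half circle about $1$, then $T(\gamma)=\phi\,e^{X_1/2}$, and the right hand side is congruent to $w^\vee(\phi)$. So the map is surjective. \done

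\noindent{\bf REFERENCES}
\begin{itemize}
\item[{[BGSV]}] Beilinson A.A., Goncharov A.B., Schechtman V.V., Varchenko A.N.: {\it Aomoto dilogarithms, mixed Hodge structures and motivic cohomology of pairs of triangles on the plane}. The Grothendieck Festschrift, vol.~I, Progr. Math. 86, Birkh\"auser, 1990, 135--172.
\item[{[Br]}] Brown F.: {\it Mixed Tate motives over $\mathbb Z$}. Ann. of Math. 175 (2012), 949--976. arXiv:1102.1312.
\item[{[BF]}] Burgos Gil J.I., Fres\'an J.: {\it Multiple zeta values: from numbers to motives}. Book manuscript, with contributions by U. K\"uhn.
\item[{[Ch]}] Chen K.-T.: {\it Iterated path integrals}. Bull. Amer. Math. Soc. 83 (1977), 831--879.
\item[{[D]}] Deligne P.: {\it Le groupe fondamental de la droite projective moins trois points}. In: Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989, 79--297.
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.
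\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms and mixed Tate motives}. arXiv:math/0103059 (2001).
\item[{[G2]}] Goncharov A.B.: {\it Galois symmetries of fundamental groupoids and noncommutative geometry}. Duke Math. J. 128 (2005), 209--284. arXiv:math/0208144.
\item[{[G3]}] Goncharov A.B.: {\it Volumes of hyperbolic manifolds and mixed Tate motives}. J. Amer. Math. Soc. 12 (1999), 569--618.
\item[{[Ih]}] Ihara Y.: {\it Braids, Galois groups, and some arithmetic functions}. Proc. Int. Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, 99--120.
\end{itemize}

\end{document}
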